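\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TC}{\mathcal{T}C^{*}(\Lambda)}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\bm}{\mathbf{m}}

\title{A short proof of the classification of KMS states on Toeplitz algebras of finite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen showed that the extremal $\beta$-KMS states on the Toeplitz algebra of a finite $k$-graph, for any one-parameter subgroup of the gauge action, are indexed by the subharmonic components of the graph and the characters of their periodicity groups. We give a short proof, valid for all finite $k$-graphs and all real $\beta$. Beyond the groupoid model in which the theorem is stated, its only substantial inputs are the Perron--Frobenius theorem for one irreducible matrix and the fact that KMS states form a Choquet simplex.
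\end{abstract}

\section{Introduction}

Each vector $r\in\R^{k}$ selects a one-parameter subgroup $\alpha^{r}$ of the gauge action on the Toeplitz algebra $\TC$ of a finite $k$-graph $\Lambda$. The KMS states of $\alpha^{r}$ depend both on how the components of $\Lambda$ are connected and on the periodicity of the infinite paths inside them.

Strongly connected graphs were treated by an Huef, Laca, Raeburn and Sims \cite{aHLRS}, and a class of reducible graphs by Fletcher, an Huef and Raeburn \cite{FaHR}. The general case is due to Christensen \cite[Theorems 5.9 and 6.3]{C}. He proved that the gauge-invariant $\beta$-KMS states form a simplex with one vertex for each \emph{subharmonic component} $C$, and that the extremal $\beta$-KMS states correspond to pairs $(C,\xi)$ with $\xi$ a character of the periodicity group of $C$. His proof decomposes sub-invariant vectors, builds measures from them, and then calls on his earlier paper \cite{C1}, on Neshveyev's theorem \cite{N} and on the periodicity theory of \cite{aHLRS}. Gauge-invariant KMS states have since been described by traces for much more general product systems \cite{ALN,K}, and the general theory in \cite{C1} has been extended to weights \cite{C2}.

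Our purpose is to prove both of Christensen's theorems directly and with no added hypothesis. They appear below as Theorems \ref{tgauge} and \ref{tmain}. Three observations make the proof short.
\begin{enumerate}
\item One should decompose the path space first, rather than the vectors. It has a finite partition into invariant sets, one for each component. Each set carries at most one conformal probability measure, and subharmonicity is the condition that it carries one.
\item A closed, shift-invariant, proper subset of the path space of a subharmonic component is a null set. This follows from one application of the Perron--Frobenius theorem, and it identifies the isotropy groups.
\item Every KMS state satisfies $|\omega(S_{\mu}S_{\nu}^{*})|\leq m(\Fix(\mu,\nu))$, where $m$ is its measure and $\Fix(\mu,\nu)$ is the set of paths fixed by $\nu x\mapsto\mu x$. A state attaining all these bounds is easy to write down, and this replaces Neshveyev's theorem.
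\end{enumerate}

Section \ref{sback} fixes notation and states the results we quote. Section \ref{slin} contains the linear algebra. In Section \ref{sconf} we pass from states to measures, and in Section \ref{sdec} we classify the measures. Section \ref{sall} describes all extremal KMS states. Section \ref{scomp} gives an example and compares the argument with the earlier one.

Several ingredients are borrowed. The statements, the definitions and the invariant sets are those of \cite{C}. Integrating vector states over the path space is an idea from \cite{aHLRS}, and the last step of the proof of Theorem \ref{tmain} is the averaging argument of \cite[Theorem 3.2]{C1}. We prove everything we use from these papers. Further attributions are in Section \ref{scomp}.

\section{Background}\label{sback}

\subsection*{Higher-rank graphs and their paths}

Let $\Lambda$ be a $k$-graph \cite{KP} with degree functor $d$, range map $r(\cdot)$ and source map $s(\cdot)$. We assume only that each $\Lambda^{n}=d^{-1}(n)$ is finite; sources and sinks are allowed. The vertex matrices $A_{i}(v,w)=|v\Lambda^{e_{i}}w|$ commute. We fix $r\in\R^{k}$ and $\beta\in\R$ for the whole paper and put
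\[
q(\lambda)=e^{-\beta r\cdot d(\lambda)},\qquad B_{i}=e^{-\beta r_{i}}A_{i},\qquad B^{n}=B_{1}^{n_{1}}\cdots B_{k}^{n_{k}}\quad(n\in\N^{k}).
\]
Thus $(B^{n}\psi)_{v}=\sum_{\lambda\in v\Lambda^{n}}q(\lambda)\psi_{s(\lambda)}$ for a vector $\psi$ over $\Lambda^{0}$.

The letter $I$ denotes a possibly empty subset of $\{1,\dots,k\}$, and $J$ always denotes its complement. We write $n=n_{I}+n_{J}$ according to $\N^{k}=\N^{I}\oplus\N^{J}$. Put $v\leq_{I}w$ if $v\Lambda^{l}w\neq\emptyset$ for some $l\in\N^{I}$. The equivalence classes of this preorder are the \emph{$I$-components}. We regard $I$ as part of the data of a component. For an $I$-component $C$ let
\[
\overline{C}^{I}=\{v: v\leq_{I}w\text{ for some }w\in C\},\qquad \overline{C}=\{v: v\Lambda C\neq\emptyset\}.
\]

The path space $\Lambda^{*}$ consists of the paths $x$ of all degrees $d(x)\in(\N\cup\{\infty\})^{k}$, and it contains $\Lambda$. For finite $a\leq b\leq d(x)$ we have the segment $x(a,b)\in\Lambda^{b-a}$, the vertex $x(a)=x(a,a)$ and the shifted path $\sigma^{a}x$. The space $\Lambda^{*}$ is compact, metrisable and totally disconnected. The cylinders $Z(\lambda)=\{x:x(0,d(\lambda))=\lambda\}$ are clopen, and their indicator functions span a dense subspace of $C(\Lambda^{*})$. The map $x\mapsto\lambda x$ is a homeomorphism $Z(s(\lambda))\to Z(\lambda)$ with inverse $\sigma^{d(\lambda)}$. For $E\subseteq\Lambda^{*}$ we write
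\[
\lambda E=\{\lambda x:x\in E\cap Z(s(\lambda))\},\qquad
\sigma^{-n}E=\{x: d(x)\geq n,\ \sigma^{n}x\in E\}=\bigsqcup_{\lambda\in\Lambda^{n}}\lambda E .
\]

\subsection*{The Toeplitz algebra and its groupoid}

Let $\{S_{\lambda}\}$ be the universal Toeplitz--Cuntz--Krieger family generating $\TC$. We use the standard model \cite{FMY,Y} of $\TC$ as the full $C^{*}$-algebra of the \'etale groupoid
\[
\G=\{(x,a-b,y): a\leq d(x),\ b\leq d(y),\ \sigma^{a}x=\sigma^{b}y\}
\]
with unit space $\Lambda^{*}$. For $s(\mu)=s(\nu)$, the element $S_{\mu}S_{\nu}^{*}$ is the indicator function of
\[
\{(\mu x,d(\mu)-d(\nu),\nu x):x\in Z(s(\nu))\}.
\]
These elements span a dense subspace. In particular $S_{\lambda}S_{\lambda}^{*}=1_{Z(\lambda)}\in C(\Lambda^{*})$. If $d(\mu)=d(\nu)$ then $S_{\nu}^{*}S_{\mu}=\delta_{\mu,\nu}S_{s(\mu)}$.

We write $\G_{x}^{x}$ for the isotropy group at $x$ and put $\Phi(x,n,y)=n$. The gauge action of $\T^{k}$ is given on $C_{c}(\G)$ by $\gamma_{z}(f)(g)=z^{\Phi(g)}f(g)$, and $\alpha^{r}_{t}=\gamma_{e^{itr}}$.

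\subsection*{KMS states}

By a \emph{KMS state} we mean a $\beta$-KMS state for $\alpha^{r}$, which for $\beta=0$ means a tracial state. A state $\omega$ is a KMS state if and only if
\begin{equation}\label{ekms}
\omega(S_{\lambda}a)=q(\lambda)\,\omega(aS_{\lambda})\qquad(\lambda\in\Lambda,\ a\in\TC).
\end{equation}
Indeed, this is the KMS identity for $S_{\lambda}$, its adjoint is the identity for $S_{\lambda}^{*}$, and the identity passes to products. It follows that $\omega(fa)=\omega(af)$ for $f\in C(\Lambda^{*})$. It also follows that $\omega\mapsto\omega\circ\gamma_{z}$ is an affine bijection of the set of KMS states. The \emph{measure of $\omega$} is the probability measure on $\Lambda^{*}$ representing $\omega|_{C(\Lambda^{*})}$.

The KMS states on a unital separable $C^{*}$-algebra form a metrisable Choquet simplex \cite[Theorem 5.3.30]{BR}. This includes tracial states, which are the $1$-KMS states of the trivial action. By \cite[Section 4.1]{BR} we therefore have:
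\begin{itemize}
\item[(Ch)] Two Borel probability measures on the set of extremal KMS states are equal if they have the same barycentre.
\end{itemize}

\subsection*{Non-negative matrices}

For a square matrix $M\geq0$ let $\rho(M)$ be its spectral radius and $M^{D}$ its restriction to $D\times D$. We use two standard facts.
\begin{itemize}
\item[(P1)] Let $\psi$ be strictly positive. If $M\psi\leq c\psi$ then $\rho(M)\leq c$. If $M\psi=c\psi$ then $\rho(M)=c$. If $M^{n}\psi\to0$ then $\rho(M)<1$.
\item[(P2)] If $M$ is irreducible, the eigenspace of $\rho(M)$ is spanned by a strictly positive vector, the \emph{Perron vector}. This eigenspace contains every real vector $\psi$ with $M\psi\leq\rho(M)\psi$ or $M\psi\geq\rho(M)\psi$.
\end{itemize}
Fact (P1) holds because $\|M^{n}\|=\max_{v}(M^{n}\psi)_{v}/\psi_{v}$ for the norm $\|\phi\|=\max_{v}|\phi_{v}|/\psi_{v}$. The first part of (P2) is the Perron--Frobenius theorem \cite[Theorem 1.5]{S}. The second part follows by pairing with the Perron vector of the transpose.

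\section{Fixed vectors of the vertex matrices}\label{slin}

In this section we show that subharmonicity is equivalent to the existence of a certain fixed vector. All commuting matrices are handled at once through their average.

\begin{defn}[{\cite[Definition 5.1]{C}}]
An $I$-component $C$ is \emph{$(I,\beta,r)$-subharmonic}, or simply \emph{subharmonic}, if:
\begin{itemize}
\item[(S1)] for each $I$-component $D\neq C$ in $\overline{C}^{I}$ we have $\rho(B_{i}^{D})\leq\rho(B_{i}^{C})$ for all $i\in I$, with strict inequality for some $i\in I$;
\item[(S2)] $\rho(B_{i}^{C})=1$ for all $i\in I$;
\item[(S3)] $\rho(B_{j}^{\overline{C}})<1$ for all $j\in J$.
\end{itemize}
We write $\mathcal{C}_{r}(\beta)$ for the disjoint union over $I$ of the sets of subharmonic $I$-components.
\end{defn}

Given $I$, set
\[
T=\frac{1}{1+|I|}\Big(1+\sum_{i\in I}B_{i}\Big).
\]
Let $D$ be an $I$-component. A path with degree in $\N^{I}$ and both ends in $D$ has all its vertices in $D$. Hence $T^{D}$ is irreducible and commutes with $B_{i}^{D}$ for $i\in I$. By (P2) its Perron vector is an eigenvector of each of these $B_{i}^{D}$, and by (P1) the eigenvalue is $\rho(B_{i}^{D})$. So
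\begin{equation}\label{eaverage}
\rho(T^{D})=\frac{1}{1+|I|}\Big(1+\sum_{i\in I}\rho(B_{i}^{D})\Big).
\end{equation}

\begin{prop}\label{plin}
An $I$-component $C$ is subharmonic if and only if there is a vector $h\geq0$, supported in $\overline{C}^{I}$ and not identically zero on $C$, such that
\[
B_{i}h=h\quad(i\in I)\qquad\text{and}\qquad \sum_{n\in\N^{J}}B^{n}h\ \text{ converges}.
\]
Such a vector is unique up to a positive scalar.
\end{prop}

\begin{proof}
For $i\in I$, the matrix $B_{i}$ preserves the space $V$ of vectors supported in $\overline{C}^{I}$. No edge of degree $e_{i}$ has range in $C$ and source in $R:=\overline{C}^{I}\setminus C$, so
\begin{equation}\label{erestrict}
(B_{i}h)|_{C}=B_{i}^{C}(h|_{C})\qquad(h\in V,\ i\in I).
\end{equation}

Suppose $h$ exists. Since $h=B^{l}h$ for $l\in\N^{I}$, it is strictly positive on $\overline{C}^{I}$. So \eqref{erestrict} and (P1) give (S2). The vector $y=\sum_{n\in\N^{J}}B^{n}h$ dominates $B^{n}h$ for every $n\in\N^{k}$, so it is strictly positive on $\overline{C}$. For $j\in J$, the vector $B_{j}^{p}y$ is a tail of the series and tends to $0$ as $p\to\infty$. So (P1) gives (S3).

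Now let $D\subseteq R$ be an $I$-component. For $i\in I$ we have $B_{i}^{D}(h|_{D})\leq h|_{D}$, so $\rho(B_{i}^{D})\leq1$. Some edge with colour in $I$ has range in $D$ and source in $\overline{C}^{I}\setminus D$. Hence the inequality $T^{D}(h|_{D})\leq h|_{D}$ is not an equality, and $\rho(T^{D})\neq1$ by (P2). Now \eqref{eaverage} gives (S1).

Conversely, suppose $C$ is subharmonic. By \eqref{eaverage} we have $\rho(T^{C})=1$ and $\rho(T^{D})<1$ for each $I$-component $D\subseteq R$. The latter matrices are the diagonal blocks of the block triangular matrix $T^{R}$, so $\rho(T^{R})<1$. For $h\in V$ the equation $Th=h$ therefore says that
\[
T^{C}(h|_{C})=h|_{C},\qquad h|_{R}=\sum_{p\geq0}(T^{R})^{p}\,T^{R,C}(h|_{C}),
\]
where $T^{R,C}$ is the $R\times C$ block of $T$. Its solutions form a line, spanned by a vector $h\geq0$ for which $h|_{C}$ is the Perron vector of $T^{C}$. This proves uniqueness.

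For $i\in I$, the matrix $B_{i}$ commutes with $T$ and so preserves this line. By \eqref{erestrict} it acts there as the scalar $\rho(B_{i}^{C})=1$. Finally, each $B_{j}$ preserves the vectors supported in $\overline{C}$ and acts on them as $B_{j}^{\overline{C}}$. So by (S3) the series converges, with sum $\prod_{j\in J}(1-B_{j}^{\overline{C}})^{-1}(h|_{\overline{C}})$ extended by zero.
\end{proof}

\begin{defn}\label{dy}
For a subharmonic $I$-component $C$ we set $y^{C}=\sum_{n\in\N^{J}}B^{n}h$, where $h$ is the vector of Proposition \ref{plin}, scaled so that $\|y^{C}\|_{1}=1$.
\end{defn}

The last formula in the proof shows that this is the vector $y^{C}$ of \cite[Definition 5.5]{C}.

\section{Gauge-invariant KMS states as conformal measures}\label{sconf}

We call a finite Borel measure $m$ on $\Lambda^{*}$ \emph{conformal} if $m(Z(\lambda))=q(\lambda)m(Z(s(\lambda)))$ for all $\lambda\in\Lambda$. By \eqref{ekms}, the measure of a KMS state is conformal. A finite measure is determined by its values on cylinders, so conformality is equivalent to
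\begin{equation}\label{econf}
m(\lambda E)=q(\lambda)\,m(E\cap Z(s(\lambda)))\qquad(\lambda\in\Lambda,\ E\text{ Borel}).
\end{equation}
For the same reason, a conformal measure is determined by the vector $\bm(\Lambda^{*})$, where we write
\[
\bm(E)=\big(m(E\cap Z(v))\big)_{v\in\Lambda^{0}}.
\]
Summing \eqref{econf} over $\lambda\in v\Lambda^{n}$ gives
\begin{equation}\label{eshift}
\bm(\sigma^{-n}E)=B^{n}\,\bm(E).
\end{equation}

For $\mu,\nu\in\Lambda$ with $s(\mu)=s(\nu)$, define the closed set
\[
\Fix(\mu,\nu)=\{\nu x: x\in Z(s(\nu)),\ \mu x=\nu x\}.
\]

\begin{lemma}\label{lstate}
For each conformal probability measure $m$ there is a KMS state $\omega_{m}$ with measure $m$ such that
\[
\omega_{m}(f)=\int_{\Lambda^{*}}\sum_{g\in\G_{x}^{x}}f(g)\,dm(x)\quad(f\in C_{c}(\G)).
\]
In particular $\omega_{m}(S_{\mu}S_{\nu}^{*})=m(\Fix(\mu,\nu))$.
\end{lemma}

\begin{proof}
Let $\pi$ be the representation of $C^{*}(\G)$ on $\ell^{2}(\Lambda^{*})$ given by $\pi(f)\delta_{x}=\sum_{(y,n,x)\in\G}f(y,n,x)\delta_{y}$. Thus $\pi(S_{\lambda})\delta_{x}$ is $\delta_{\lambda x}$ for $x\in Z(s(\lambda))$ and $0$ otherwise. Put $\varphi_{x}(a)=\langle\pi(a)\delta_{x},\delta_{x}\rangle$. Then $\varphi_{x}(f)=\sum_{g\in\G_{x}^{x}}f(g)$ and $\varphi_{x}(S_{\mu}S_{\nu}^{*})=1_{\Fix(\mu,\nu)}(x)$. By uniform approximation $x\mapsto\varphi_{x}(a)$ is Borel for all $a$, so $\omega_{m}=\int\varphi_{x}\,dm(x)$ is a state with measure $m$.

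The function $x\mapsto\varphi_{x}(S_{\lambda}a)$ vanishes off $Z(\lambda)$, and $x\mapsto\varphi_{x}(aS_{\lambda})$ vanishes off $Z(s(\lambda))$. For $x\in Z(s(\lambda))$ we have
\[
\varphi_{\lambda x}(S_{\lambda}a)=\langle\pi(a)\delta_{\lambda x},\delta_{x}\rangle=\varphi_{x}(aS_{\lambda}).
\]
Integrating and using \eqref{econf} gives \eqref{ekms}.
\end{proof}

\begin{prop}\label{pgauge}
Each conformal probability measure $m$ is the measure of exactly one gauge-invariant KMS state $\omega$, and this state satisfies
\[
\omega(S_{\mu}S_{\nu}^{*})=\delta_{\mu,\nu}\,q(\mu)\,m(Z(s(\mu))).
\]
\end{prop}

\begin{proof}
The average $\int_{\T^{k}}\omega_{m}\circ\gamma_{z}\,dz$ is a gauge-invariant KMS state with measure $m$. Let $\omega$ be any such state. If $d(\mu)\neq d(\nu)$ then $\omega(S_{\mu}S_{\nu}^{*})=0$ by invariance. If $d(\mu)=d(\nu)$ then $\omega(S_{\mu}S_{\nu}^{*})=q(\mu)\omega(S_{\nu}^{*}S_{\mu})=\delta_{\mu,\nu}q(\mu)m(Z(s(\mu)))$.
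\end{proof}

\section{Decomposition of conformal measures}\label{sdec}

We now split $\Lambda^{*}$ according to where a path ends up, and treat each piece separately. For an $I$-component $C$ and $l\in\N^{I}$ put
\[
K_{l}=\{x\in\Lambda^{*}: d(x)_{J}=0,\ d(x)\geq l,\ x(0)\in C,\ x(l)\in C\}.
\]
These sets decrease with $l$, and they are clopen because they are finite Boolean combinations of cylinders. Define
\[
X_{C}=\bigcap_{l\in\N^{I}}K_{l},\qquad N_{C}=\bigcup_{n\in\N^{k}}\sigma^{-n}X_{C}.
\]
So $X_{C}$ is the set of paths that lie in $C$, are infinite in the directions $I$, and have degree $0$ in the directions $J$. It is mapped into itself by $\sigma^{l}$ for $l\in\N^{I}$. When $I=\emptyset$ and $C=\{v\}$ we have $X_{C}=\{v\}$ and $N_{C}=\Lambda v$.

\begin{lemma}\label{lpart}
As $C$ ranges over all $I$-components for all $I$, the sets $N_{C}$ form a finite Borel partition of $\Lambda^{*}$. The restriction of a conformal measure to any $N_{C}$ is conformal.
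\end{lemma}

\begin{proof}
Given $x$, let $I=\{i:d(x)_{i}=\infty\}$ and $n=d(x)_{J}$. The vertices $x(n+l)$ increase for $\leq_{I}$ as $l\in\N^{I}$ increases. There are finitely many $I$-components and $\N^{I}$ is directed, so these vertices eventually lie in a single $I$-component. We have $x\in N_{C}$ exactly when $C$ is this component. Replacing $x$ by $\lambda x$ changes neither $I$ nor the component. Hence $\lambda E\cap N_{C}=\lambda(E\cap N_{C})$, and \eqref{econf} passes to the restriction.
\end{proof}

\begin{prop}\label{pmeasure}
The set $N_{C}$ carries a conformal probability measure if and only if $C$ is subharmonic. In that case there is exactly one such measure $m_{C}$, and it satisfies $\bm_{C}(\Lambda^{*})=y^{C}$ and $m_{C}(X_{C})>0$.
\end{prop}

\begin{proof}
Let $m$ be a conformal probability measure with $m(N_{C})=1$, and put $u=\bm(X_{C})$. This vector is supported in $C$, and it is non-zero by \eqref{eshift}. The sets $\sigma^{-l}X_{C}$ increase with $l\in\N^{I}$. Let $Y$ be their union. By \eqref{eshift},
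\[
h:=\bm(Y)=\lim_{l\in\N^{I}}B^{l}u .
\]
So $h\geq u$, the vector $h$ is supported in $\overline{C}^{I}$, and $B_{i}h=h$ for $i\in I$. The set $N_{C}$ is the union of the sets $\sigma^{-n}Y$ for $n\in\N^{J}$. These are disjoint, because $d(x)_{J}=n$ on $\sigma^{-n}Y$. Therefore
\[
\bm(\Lambda^{*})=\sum_{n\in\N^{J}}B^{n}h .
\]
By Proposition \ref{plin}, $C$ is subharmonic and $\bm(\Lambda^{*})=y^{C}$. This determines $m$.

Conversely, let $C$ be subharmonic and let $h$ be as in Definition \ref{dy}. For $l\in\N^{I}$ define a measure on the finite paths by
\[
m_{l}=\sum_{\lambda\in\Lambda,\ d(\lambda)_{I}=l}q(\lambda)h_{s(\lambda)}\,\delta_{\lambda}.
\]
If $l\geq d(\mu)_{I}$, then
\[
m_{l}(Z(\mu))=q(\mu)\sum_{n\in\N^{J}}\big(B^{n}B^{l-d(\mu)_{I}}h\big)_{s(\mu)}=q(\mu)\,y^{C}_{s(\mu)}.
\]
So the $m_{l}$ are probability measures, and as $l$ increases they converge weak$^{*}$ to a conformal probability measure $m$. For $p\leq l$ in $\N^{I}$, equation \eqref{erestrict} gives
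\[
m_{l}(K_{p})\geq m_{l}(K_{l})=\sum_{v,w\in C}B^{l}(v,w)h_{w}=\sum_{v\in C}h_{v}.
\]
Since $K_{p}$ is clopen, the same bound holds for $m(K_{p})$. Hence $m(X_{C})\geq\sum_{v\in C}h_{v}>0$. By Lemma \ref{lpart}, the normalised restriction of $m$ to $N_{C}$ is the required measure.
\end{proof}

\begin{thm}[{\cite[Theorem 5.9]{C}}]\label{tgauge}
Let $\Lambda$ be a finite $k$-graph, $r\in\R^{k}$ and $\beta\in\R$. The gauge-invariant $\beta$-KMS states for $\alpha^{r}$ on $\TC$ are in affine bijection with the probability vectors $(t_{C})_{C\in\mathcal{C}_{r}(\beta)}$. The state $\omega$ corresponding to $(t_{C})$ has measure $\sum_{C}t_{C}m_{C}$, and
\[
\omega(S_{\mu}S_{\nu}^{*})=\delta_{\mu,\nu}\,e^{-\beta r\cdot d(\mu)}\sum_{C\in\mathcal{C}_{r}(\beta)}t_{C}\,y^{C}_{s(\mu)}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lpart} and Proposition \ref{pmeasure}, each conformal probability measure $m$ is a convex combination of the $m_{C}$ in exactly one way, with $t_{C}=m(N_{C})$. Now apply Proposition \ref{pgauge}.
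\end{proof}

\section{Passing to all KMS states}\label{sall}

The \emph{periodicity group} of a subharmonic $I$-component $C$ is
\[
\Per_{I}(C)=\{a-b: a,b\in\N^{I},\ \sigma^{a}x=\sigma^{b}x\text{ for all }x\in X_{C}\}.
\]
It is a subgroup of $\Z^{k}$, since $\sigma^{a}=\sigma^{b}$ and $\sigma^{a'}=\sigma^{b'}$ on $X_{C}$ imply $\sigma^{a+a'}=\sigma^{b+b'}$ on $X_{C}$. For $I=\emptyset$ it is $\{0\}$.

\begin{lemma}\label{lper}
For $m_{C}$-almost every $x$ we have $\Phi(\G_{x}^{x})=\Per_{I}(C)$.
\end{lemma}

\begin{proof}
For $a,b\in\N^{I}$ let $F=F_{a,b}=\{x\in X_{C}:\sigma^{a}x=\sigma^{b}x\}$. We claim that $F=X_{C}$ or $m_{C}(F)=0$.

The vector $\psi=\bm_{C}(F)$ is supported in $C$. For $l\in\N^{I}$ we have $F\subseteq\sigma^{-l}F$, so $\psi\leq B^{l}\psi$ by \eqref{eshift}. Hence $\psi|_{C}\leq T^{C}(\psi|_{C})$. As $\rho(T^{C})=1$, fact (P2) shows that $\psi|_{C}$ is a multiple of the Perron vector of $T^{C}$. In particular $B^{l}\psi=\psi$ on $C$ for all $l\in\N^{I}$.

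If $F\neq X_{C}$, then because $F$ is closed, some path in $X_{C}$ has an initial segment $\lambda$ with $Z(\lambda)\cap F=\emptyset$. Explicitly, if $x(a,a+p)\neq x(b,b+p)$ we may take $\lambda=x(0,a+b+p)$. Put $l=d(\lambda)$ and $v=r(\lambda)$. Then $F$ and $\lambda F$ are disjoint subsets of $\sigma^{-l}F$, so
\[
\psi_{v}+q(\lambda)\psi_{s(\lambda)}\leq(B^{l}\psi)_{v}=\psi_{v}.
\]
Thus $\psi$ vanishes at $s(\lambda)\in C$. Since the Perron vector is strictly positive, $\psi=0$. This proves the claim.

For $x\in X_{C}$ we have $\Phi(\G_{x}^{x})=\{a-b:a,b\in\N^{I},\ x\in F_{a,b}\}$. By the claim, this equals $\Per_{I}(C)$ for all $x\in X_{C}$ outside a null set $E$. The isotropy groups at $x$ and $\lambda x$ are conjugate, so they have the same image under $\Phi$. Hence the equality holds on $N_{C}\setminus\bigcup_{\lambda}\lambda E$, which has full measure by \eqref{econf}.
\end{proof}

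\begin{lemma}\label{lbound}
If $\omega$ is a KMS state with measure $m$ and $s(\mu)=s(\nu)$, then
\[
|\omega(S_{\mu}S_{\nu}^{*})|\leq m(\Fix(\mu,\nu)).
\]
\end{lemma}

\begin{proof}
Put $a=S_{\mu}S_{\nu}^{*}$. For clopen $U\subseteq\Lambda^{*}$ let $\eta(U)=\omega(1_{U}a)=\omega(1_{U}a1_{U})$. The first expression shows that $\eta$ is finitely additive. The second shows that $|\eta(U)|\leq m(U)$, because $\omega(1_{U}\,\cdot\,1_{U})$ is a positive functional of norm $m(U)$.

If there is no $x$ with both $\mu x\in U$ and $\nu x\in U$, then $1_{U}a1_{U}=0$, and so $\eta$ vanishes on all clopen subsets of $U$. Every point outside $\Fix(\mu,\nu)$ has such a neighbourhood $U$. Indeed, a point outside $Z(\nu)$ has the neighbourhood $\Lambda^{*}\setminus Z(\nu)$, and any other such point is moved by the continuous map $\nu x\mapsto\mu x$.

Let $W$ be a clopen set containing $\Fix(\mu,\nu)$. By compactness, $\eta(\Lambda^{*}\setminus W)=0$. Therefore $|\omega(a)|=|\eta(W)|\leq m(W)$. The closed set $\Fix(\mu,\nu)$ is the intersection of a decreasing sequence of such sets $W$, and the lemma follows.
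\end{proof}

\begin{lemma}\label{lext}
For every $C\in\mathcal{C}_{r}(\beta)$, the KMS state $\omega_{m_{C}}$ is extremal.
\end{lemma}

\begin{proof}
Suppose $\omega_{m_{C}}=\frac12(\omega'+\omega'')$ for KMS states $\omega'$ and $\omega''$. Their measures are concentrated on $N_{C}$, so both equal $m_{C}$ by Proposition \ref{pmeasure}. Put $c=m_{C}(\Fix(\mu,\nu))$. The numbers $\omega'(S_{\mu}S_{\nu}^{*})$ and $\omega''(S_{\mu}S_{\nu}^{*})$ have modulus at most $c$ by Lemma \ref{lbound}, and their mean is $c$ by Lemma \ref{lstate}. So both equal $c$, and $\omega'=\omega''$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.3]{C}}]\label{tmain}
Let $\Lambda$ be a finite $k$-graph, $r\in\R^{k}$ and $\beta\in\R$. For each $(I,\beta,r)$-subharmonic component $C$ and each character $\xi$ of $\Per_{I}(C)$, the formula
\begin{equation}\label{emain}
\omega_{C,\xi}(f)=\int_{\Lambda^{*}}\sum_{g\in\G_{x}^{x}}f(g)\,\xi(\Phi(g))\,dm_{C}(x)\qquad(f\in C_{c}(\G))
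\end{equation}
defines an extremal $\beta$-KMS state for $\alpha^{r}$ on $\TC$. Every extremal $\beta$-KMS state equals $\omega_{C,\xi}$ for exactly one pair $(C,\xi)$.
\end{thm}

\begin{proof}
Every character $\xi$ of $\Per_{I}(C)$ extends to a character $n\mapsto z^{n}$ of $\Z^{k}$, with $z\in\T^{k}$. By Lemma \ref{lper}, the integrand in \eqref{emain} is defined almost everywhere and the integral is $\omega_{m_{C}}(\gamma_{z}(f))$. So the states $\omega_{C,\xi}$ make up the gauge orbit of $\omega_{m_{C}}$. They are extremal KMS states by Lemma \ref{lext}.

The state $\omega_{C,\xi}$ has measure $m_{C}$, so it determines $C$. Suppose that $\sigma^{a}=\sigma^{b}$ on $X_{C}$. Each $x\in X_{C}$ lies in $\Fix(x(0,a),x(0,b))$, and $m_{C}(X_{C})>0$. Hence $m_{C}(\Fix(\mu,\nu))>0$ for some $\mu\in\Lambda^{a}$ and $\nu\in\Lambda^{b}$ with the same source. Since
\[
\omega_{C,\xi}(S_{\mu}S_{\nu}^{*})=\xi(a-b)\,m_{C}(\Fix(\mu,\nu)),
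\]
the state also determines $\xi$.

Finally, let $\omega$ be any extremal KMS state, and write its measure as $\sum_{C}t_{C}m_{C}$. Then
\[
\int_{\T^{k}}\omega\circ\gamma_{z}\,dz=\sum_{C}t_{C}\int_{\T^{k}}\omega_{m_{C}}\circ\gamma_{z}\,dz
\]
by Proposition \ref{pgauge}, since both sides are gauge-invariant KMS states with that measure. The left side is the barycentre of a probability measure on the gauge orbit of $\omega$. The right side is the barycentre of a probability measure on the union of the gauge orbits of the $\omega_{m_{C}}$. All these orbits are compact sets of extremal KMS states, so the two measures are equal by (Ch). Hence the orbit of $\omega$ meets the orbit of some $\omega_{m_{C}}$, and so $\omega=\omega_{C,\xi}$ for some $\xi$.
\end{proof}

\section{An example and comparison with the literature}\label{scomp}

\subsection{An example}

The proof of Proposition \ref{pmeasure} explains (S1) and (S3) as the conditions for $N_{C}$ to have finite mass. The following small case shows this for (S1).

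\begin{example}
Let $k=1$. Take two vertices $v$ and $w$, with $a\geq0$ loops at $v$, with $b\geq1$ loops at $w$, and with one edge whose source is $w$ and whose range is $v$. Let $I=\{1\}$ and $C=\{w\}$, and assume $e^{\beta r}=b$, which is (S2). If a conformal measure gives $X_{C}$ mass $1$, then by \eqref{eshift} it gives $\sigma^{-l}X_{C}$ mass
\[
1+\frac1b\sum_{p=0}^{l-1}\Big(\frac ab\Big)^{p}.
\]
This stays bounded exactly when $a<b$, which is (S1). In that case $y^{C}$ is proportional to $(1,b-a)$. If $b\geq2$ then $\Per_{I}(C)=\{0\}$, and $C$ contributes one extremal state. If $b=1$ and $a=0$ then $X_{C}$ is a single path, $\Per_{I}(C)=\Z$, and $C$ contributes a circle of extremal states.
\end{example}

\subsection{Comparison with the literature}

In \cite{C}, Theorem \ref{tgauge} is reached through an iterated Riesz decomposition of sub-invariant vectors, an inverse limit construction of measures and an inclusion--exclusion formula. It also needs the theory of harmonic components in \cite[Section 7]{C1}, together with a reduction to graphs without sources. The sets $N_{C}$ enter only afterwards, in \cite[Lemma 6.2]{C}. By starting from them we replace all of these steps with Propositions \ref{plin} and \ref{pmeasure}. We do not reprove the intermediate description of the gauge-invariant states by sub-invariant vectors, which is not needed; for its general form see \cite{ALN}.

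Recovering a conformal measure from its restriction to a set that meets every orbit is a standard device in the study of KMS states. Proposition \ref{plin} is a version for commuting matrices of the Frobenius--Victory theorem (see \cite{TS}). Finding a common eigenvector from one irreducible combination of the matrices follows \cite[Proposition 3.1]{aHLRS}, where the idea is traced to Kumjian, Pask and Putnam.

For Theorem \ref{tmain}, the proof in \cite{C} quotes \cite[Theorem 5.2]{C1}. That result rests on Neshveyev's description of KMS states by measurable fields of states \cite{N}, and hence on Renault's disintegration theorem. The isotropy is then identified by comparison with a measure from \cite[Section 8]{aHLRS}. The dichotomy in the proof of Lemma \ref{lper} is essentially \cite[Proposition 8.2]{aHLRS}, proved here in a few lines.

Lemma \ref{lbound} can also be read off from \cite{N}. Our direct proof is a quantitative form of the usual compression argument, as in \cite[Lemma 3.1]{C1}. The tracial counterparts of the states $\omega_{m}$ are the fixed point traces of \cite{LZ}. The point of Lemmas \ref{lbound} and \ref{lext} is that this elementary bound already yields one extremal state over each $m_{C}$. That is all the averaging argument of \cite[Theorem 3.2]{C1} requires.

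\end{document}
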